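\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SCV}{\operatorname{SCV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\vN}{\mathfrak v_N}
\newcommand{\vH}{\mathfrak v_N^{\mathrm H}}

\title{Least Variable Matrix-Exponential Distributions\\ Are Not Harmonic}
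\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least variable phase-type law of a given order is Erlang. For matrix-exponential distributions of odd order $N$, the least variable law has been conjectured to be harmonic, with density equal to an exponential times a product of squared cosines of a common frequency. We prove that this is false at every sufficiently large odd order, and we determine the pole geometry that occurs instead. At unit mean, $N^2$ times the minimum variance exceeds one by $(2\sqrt{14}/\pi+o(1))\sqrt{(\log N)/N}$ in the harmonic class, but by only $(6/\pi^2+o(1))(\log N)^2/N$ in the full class. The poles of a minimizer do not lie on a vertical line. In the sense of logarithmic density, a pole whose frequency is $r$ below $\pi N$ has damping rate asymptotic to $3\log r$. We construct laws attaining the second expansion from a delay line with frequency-dependent feedback. The lower bounds combine Poisson summation with potential theory.
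\end{abstract}

\section{Introduction}\label{sec:introduction}

A random time that is nearly constant and has a rational Laplace transform turns many fixed-horizon calculations into linear algebra. This principle underlies Erlangization in ruin theory \cite{aau2002} and overshoot-free numerical inversion of Laplace transforms \cite{hhat2020}. The degree of the transform governs the cost of the calculation, and the variance of the random time governs its accuracy.

Which law has the least variance at a given cost? Among phase-type laws with $N$ phases and mean one, Aldous and Shepp \cite{aldousshepp1987} showed that it is the Erlang law, with variance $1/N$. O'Cinneide \cite{ocinneide1991} observed that one can do better with matrix-exponential (ME) laws. These are the laws on $(0,\infty)$ with a rational Laplace transform, and their \emph{order} is the degree of its reduced denominator \cite[Ch.~4]{bladtnielsen2017}. The problem is then to understand
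\begin{equation}\label{eq:problem}
\vN=\inf\bigl\{\Var(X)\mid \E[X]=1,\ X\text{ is ME of order at most }N\bigr\}
\end{equation}
and the laws attaining it. By scaling, this amounts to minimizing the squared coefficient of variation (SCV), $\Var(X)/\E[X]^2$.

For odd $N=2n+1$, the conjectured minimizer has, up to scale, a density proportional to
\begin{equation}\label{eq:cosine}
\e^{-t}\prod_{j=1}^n\cos^2\Bigl(\frac{\omega t-\phi_j}{2}\Bigr),\qquad t\geq0 .
\end{equation}
The conjecture goes back to numerical work of \'Eltet\H{o}, R\'acz, and Telek \cite{ert2006} and was taken up by Horv\'ath, S\'af\'ar, Telek, and Z\'amb\'o \cite{hstz2016}. The family \eqref{eq:cosine} has since been optimized to high order \cite{hht2020} and is the standard choice in applications. Following Battagliola and Peralta \cite{bpharmonic}, call a law \emph{harmonic} of degree at most $n$ if its density is $\e^{-bt}P(t)$, where $b>0$ and $P\geq0$ is a trigonometric polynomial of degree at most $n$ with any period. Its poles lie in an arithmetic progression on a vertical line. Let $\vH$ be the infimum of the SCV over these laws. It equals the infimum over \eqref{eq:cosine} \cite{bpharmonic}, and the conjecture asserts that $\vN=\vH$.

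We prove that $\vN<\vH$ for all large odd $N$. The two quantities agree to leading order, so the question is decided by the next terms, which have different orders of magnitude:
\[
N^2\vH-1\sim\frac{2\sqrt{14}}{\pi}\sqrt{\frac{\log N}{N}},\qquad\qquad N^2\vN-1\sim\frac{6}{\pi^2}\,\frac{\log^2N}{N}.
\]
We also show that even the weaker property of a common damping rate fails for minimizers. Their poles bend toward the imaginary axis along a logarithmic curve.

The reason is the following. A harmonic density repeats its peak after one period, and to use its poles efficiently it must put the peak near the end of the first period. The tail of the preceding peak then reaches past time zero, greatly amplified by the exponential factor. Suppressing it uses a number of poles of order $\sqrt{N\log N}$. In our construction the peak is also repeated, but each frequency is attenuated by its own factor, and the loss drops to order $\log^2N$. The key ingredient in the lower bounds is a rigidity property. The characteristic function of any nearly optimal ME law vanishes like a cube near the frequency $\pi/\sqrt{\Var(X)}$ and is small beyond it. Both constants above, and the pole curve, are consequences of this cubic edge.

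The closest earlier results are due to Battagliola and Peralta. They solved \eqref{eq:problem} exactly for laws with real poles, where the minimum is asymptotic to $\pi^2/N^2$ \cite{bpreal}. After a first explicit harmonic construction \cite{bpfree}, they proved $\limsup N^2\vH\leq1$ \cite{bpharmonic}. Our harmonic construction combines their device of deleting two adjacent zeros \cite{bpreal} and their decomposition over periods \cite{bpfree,bpharmonic} with Bernstein--Szeg\H{o} polynomials \cite[Sec.~2.6]{szego1975}. The peak in both of our constructions is Bohman's density \cite{bohman1960}, which has the least variance among laws whose characteristic function is supported in a given interval; see also \cite{egr2004}. The averaging in Lemma~\ref{lem:inside} is that of Cartan's identity in value distribution theory \cite{hayman1964}. The $\log^2N$ term is analogous to the transition term of Landau and Widom \cite{landauwidom1980} for time and frequency limiting, although their theorem is not used.

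Section~\ref{sec:results} states the results. Section~\ref{sec:edge} proves the edge estimates, and Section~\ref{sec:construction} gives the feedback construction. Section~\ref{sec:poles} counts and locates the poles, which proves Theorems~\ref{thm:full} and~\ref{thm:poles}. Section~\ref{sec:harmonic} treats the harmonic class.

\section{Main results}\label{sec:results}

Logarithms are natural, and all asymptotic statements refer to $N\to\infty$.

\begin{theorem}[Least variable ME laws]\label{thm:full}
The infimum in \eqref{eq:problem} is attained for every $N$, and
\begin{equation}\label{eq:full}
N^2\vN=1+\Bigl(\frac{6}{\pi^2}+o(1)\Bigr)\frac{\log^2N}{N}.
\end{equation}
\end{theorem}

\begin{theorem}[Least variable harmonic laws]\label{thm:harmonic}
Along odd $N$,
\begin{equation}\label{eq:harmonic}
N^2\vH=1+\Bigl(\frac{2\sqrt{14}}{\pi}+o(1)\Bigr)\sqrt{\frac{\log N}{N}}.
\end{equation}
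\end{theorem}

Where are the poles of a minimizer? List the poles of the Laplace transform with multiplicity as $-b_j+\ii a_j$, and call $a_j$ the \emph{frequency} and $b_j>0$ the \emph{damping rate}.

\begin{theorem}[Poles of least variable laws]\label{thm:poles}
For each $N$, take a mean-one ME law of order at most $N$ whose variance has the expansion \eqref{eq:full}, for instance a minimizer. Put $r_j=\pi N-|a_j|$. Fix $0<\alpha<\beta<1$ and $\varepsilon>0$, and let $J=\{j: N^\alpha\leq r_j\leq N^\beta\}$. Then
\[
\sum_{j\in J}\frac1{r_j}=\Bigl(\frac{\beta-\alpha}{\pi}+o(1)\Bigr)\log N,
\qquad
\sum_{\substack{j\in J\\ |b_j-3\log r_j|>\varepsilon\log N}}\frac1{r_j}=o(\log N).
\]
\end{theorem}

\begin{corollary}[Failure of the harmonic conjecture]\label{cor:conjecture}
For all sufficiently large odd $N$ we have $\vN<\vH$. In fact, some ME law of order at most $N-(\sqrt{14}/\pi-o(1))\sqrt{N\log N}$ has SCV below $\vH$. For either parity of $N$, the number of distinct damping rates of a minimizer tends to infinity.
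\end{corollary}

\begin{proof}
By \eqref{eq:full} and \eqref{eq:harmonic}, $\mathfrak v_M^{-1/2}=M-O(\log^2M)$ and $(\vH)^{-1/2}=N-(\sqrt{14}/\pi+o(1))\sqrt{N\log N}$. This gives the first two assertions. By Theorem~\ref{thm:poles}, every open subinterval of $(0,3)$ contains some $b_j/\log N$ when $N$ is large.
\end{proof}

\begin{remark}
The proofs give no explicit order from which the conjecture fails, and they do not decide it at small orders such as $N=3$.
\end{remark}

We use the following notation. The letters $c,C$ denote positive constants that may change from line to line, estimates are asserted for large $N$, and $|U|$ is the Lebesgue measure of a set $U$. For a mean-one ME variable $X$, put
\[
Y=X-1,\qquad \sigma^2=\Var(X),\qquad W=\pi/\sigma,\qquad L=\log W,
\]
and
\[
F(x)=\E[\e^{-\ii xX}],\qquad \psi(x)=\E[\e^{-\ii xY}]=\e^{\ii x}F(x).
\]
The function $F$ is rational and vanishes at infinity. Its poles $z_j=a_j+\ii b_j$ lie in the upper half-plane and are symmetric about the imaginary axis. In terms of $W$, the expansions \eqref{eq:full} and \eqref{eq:harmonic} read
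\begin{equation}\label{eq:W-form}
\pi N-W\sim\frac3\pi\log^2N\qquad\text{and}\qquad \pi N-W\sim\sqrt{14N\log N},
\end{equation}
respectively.

\section{Edge estimates}\label{sec:edge}

In this section $X$ runs through a sequence of mean-one ME laws of order at most $N$ such that
\begin{equation}\label{eq:near}
W\geq\pi N-\ell,\qquad\text{where }\log^2N\leq\ell=o(N).
\end{equation}
The argument of $F$ turns at the rate $\vartheta=\im(F'/F)=-1+\im(\psi'/\psi)$, which is an even function. Each zero or pole of $F$ contributes at most $\pi$ to $\int_\R|\vartheta|$, so
\begin{equation}\label{eq:winding}
\int_0^\infty|\vartheta(x)|\dd x\leq\pi N.
\end{equation}
To measure the tails of $Y$, define the increasing functions
\begin{equation}\label{eq:tails}
\tau(r)=\E[Y^2;\,|Y|>1/r],\qquad H(r)=\E\min(Y^2,r^2Y^4)=2r^2\int_r^\infty\tau(s)s^{-3}\dd s .
\end{equation}

\begin{proposition}\label{prop:edge}
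Under \eqref{eq:near}, there are constants $A,c,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] $\tau(r)\leq C(r+\ell)W^{-3}$ for all $r>0$.
\item[(b)] $|\psi^{(k)}(x)|\leq C\bigl(\ell+(W-|x|)_+\bigr)^{3-k}W^{-3}$ for all $x\in\R$ and $k=0,1,2$.
\item[(c)] $\re\psi(W-r)\geq c\,r^3W^{-3}$ for $A\ell\leq r\leq W$.
\item[(d)] $\int_{(0,W)\cup(3W/2,\infty)}|\vartheta|\,\mathbf 1_{\{|\psi|>W^{-3}\}}\dd x\geq W-o(\ell)$.
\item[(e)] $\sup_{x\geq W-\delta\ell}|\psi(x)|\geq c\,(\delta\ell)^3W^{-3}$ for each fixed $\delta\in(0,1)$.
\end{enumerate}
\end{proposition}

The idea is that $F$ turns at nearly unit speed wherever $\psi$ is not negligible, so \eqref{eq:winding} limits the measure of that set. Positivity of the law, on the other hand, prevents $\psi$ from being negligible at all multiples of a frequency below $W$.

\subsection{Poisson summation}

Let $V$ have a finite second moment, and let $Z$ be an independent, nondegenerate, centered Gaussian variable. Write $g$ for the density of $V+Z$ and $\varphi(x)=\E[\e^{-\ii x(V+Z)}]$. For $x>0$ put
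\[
R(x)=\frac{2\pi}{x}\sum_{k\text{ odd}}\frac{(k^2-1)\pi^2}{x^2}\,g\Bigl(\frac{k\pi}{x}\Bigr)\geq0 .
\]
Poisson summation for the function $(y^2-\pi^2/x^2)g(y)$ gives
\begin{equation}\label{eq:poisson}
R(x)=\E[(V+Z)^2]-\frac{\pi^2}{x^2}+2\sum_{k\geq1}(-1)^{k+1}\re\Bigl(\varphi''(kx)+\frac{\pi^2}{x^2}\varphi(kx)\Bigr).
\end{equation}
To justify this, condition on $V$, so that the function is a Schwartz function, and then take expectations. The conditional terms are nonnegative on the left and are $O((1+V^2)k^2\e^{-ck^2})$ on the right.

We also need the classical bound
\begin{equation}\label{eq:cos}
\re\psi(x)\geq\cos(\sigma x),\qquad 0\leq x\leq W/2 .
\end{equation}
It follows by putting $u=xY$ and $\theta=\sigma x$ in $\cos u\geq\cos\theta-\frac{\sin\theta}{2\theta}(u^2-\theta^2)$, which holds for all real $u$ when $0<\theta\leq\pi/2$.

The next lemma shows that the terms $k\geq2$ in \eqref{eq:poisson} are an inefficient substitute for the term $k=1$.

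\begin{lemma}\label{lem:cover}
Let $w>0$ and let $U\subset(w,\infty)$ be measurable. The set of $x\in(w/2,w)$ having an integer multiple in $U$ has measure at most $\frac56|U|$.
\end{lemma}

\begin{proof}
The measure is at most $\int_U\sum_{s/w<k<2s/w}k^{-1}\dd s$. With $j=\lfloor s/w\rfloor\geq1$, the sum is at most $\sum_{k=j+1}^{2j+1}k^{-1}$. This decreases in $j$ and equals $5/6$ at $j=1$.
\end{proof}

\subsection{The winding set}

Define
\[
S=\bigl\{x>0:\ |\psi(x)|>W^{-3},\ |\psi'(x)|<|\psi(x)|/L\bigr\}.
\]
On $S$ we have $|\vartheta|\geq1-1/L$, so $|S|\leq(1+o(1))\pi N\leq(1+o(1))W$. For $x>0$ outside $S$,
\begin{equation}\label{eq:offS}
|\psi(x)|\leq W^{-3}+L|\psi'(x)|.
\end{equation}
Since $|\psi'|\leq\sigma$, \eqref{eq:cos} shows that $(0,W/3)\subset S$. Hence $W=O(N)$ and $L\sim\log N$.

\begin{lemma}\label{lem:coarse}
We have $|S\cap(W,\infty)|=o(W)$.
\end{lemma}

\begin{proof}
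Otherwise, along a subsequence, $|S\cap(W,\infty)|\geq\delta W$ for some $\delta>0$, and $WY$ converges in law to a variable $V$ with $\E[V^2]\leq\pi^2$. Let $\varphi_0(\xi)=\E[\e^{-\ii\xi V}]$ and $U=\{\xi>0:\varphi_0(\xi)\neq0\}$. If $\xi\in U$, then $W\xi\in S$ eventually. Fatou's lemma therefore gives $|U|\leq1$ and $|U\cap(0,1)|\leq1-\delta$. By \eqref{eq:cos}, $(0,1/2)\subset U$.

The function $\varphi_0$ is $C^2$, so $\varphi_0'$ and $\varphi_0''$ vanish at each of its nonisolated zeros. If all multiples of some $\xi<1$ were nonisolated zeros, \eqref{eq:poisson} would give $0\leq\pi^2+\Var(Z)-\pi^2/\xi^2$, which is false for small $\Var(Z)$. Thus all but countably many $\xi\in(1/2,1)$ have a multiple in $U$. By Lemma~\ref{lem:cover} and $|U|\leq1$,
\[
|(0,1)\setminus U|\leq\tfrac56|U\cap(1,\infty)|\leq\tfrac56|(0,1)\setminus U|.
\]
So $|U\cap(0,1)|=1$, a contradiction.
\end{proof}

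\begin{lemma}\label{lem:local}
Let $I\subset[0,\infty)$ be an interval of length $r\geq\ell$ with $|I\setminus S|\geq r/4$. Then, on $I$,
\[
r^k|\psi^{(k)}|\leq C\bigl(r^2H(r)+W^{-3}\bigr),\qquad k=0,1,2.
\]
\end{lemma}

\begin{proof}
The contribution of $\{|Y|>1/r\}$ to $\psi^{(k)}$ is at most $r^{2-k}H(r)$ for $k\leq2$. The contribution of $\{|Y|\leq1/r\}$ to $\psi$ has fourth derivative at most $r^{-2}H(r)$. By Taylor's theorem there is a cubic polynomial $P$ with $r^k|(\psi-P)^{(k)}|\leq Cr^2H(r)$ on $I$ for $k\leq2$.

Let $\|P\|=\max_I|P|$. Then $r^k|P^{(k)}|\leq C\|P\|$ on $I$, and $|P|\geq c\|P\|$ at all points of $I$ at distance at least $r/30$ from the three roots. One such point lies outside $S$, and there \eqref{eq:offS} gives
\[
c\|P\|\leq W^{-3}+Cr^2H(r)+C(L/r)\bigl(\|P\|+r^2H(r)\bigr).
\]
Since $L/r\to0$, this bounds $\|P\|$ as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
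Put
\[
m=\ell+2|S\cap(W,\infty)|,\qquad \lambda=m/W,\qquad \mu=\sup_{x\geq W}|\psi(x)|.
\]
By Lemma~\ref{lem:coarse}, $\lambda\to0$. We prove the estimates with $m$ in place of $\ell$, and then show that $m\leq14\ell$.

Apply \eqref{eq:poisson} with $V=Y$ and with $Z$ of standard deviation $\lambda/W$, and set
\[
\Psi(x)=\sum_{k\geq1}(-1)^{k+1}k^{-2}\re\varphi(kx).
\]
For $x\geq W/2$, the Gaussian factor in $\varphi$ gives $\sum_{k\geq2}|\varphi(kx)|\leq C\mu/\lambda$. Hence
\begin{equation}\label{eq:ode}
2\Psi''(x)+\frac{2\pi^2}{x^2}\Psi(x)=R(x)+\frac{\pi^2}{x^2}-\frac{\pi^2}{W^2}+O\Bigl(\frac{\lambda^2+\mu/\lambda}{W^2}\Bigr),\qquad x\geq W/2 .
\end{equation}

\emph{Upper bounds.} Fix a smooth $\chi\geq0$ supported in $[0,10]$ with $\chi\geq1$ on $[1,9]$, and let $m\leq s\leq W/4$. Substituting $y=k\pi/x$ in each term of $R$ gives
\[
\int R(x)\chi\Bigl(\frac{x-W}{s}\Bigr)\frac{\dd x}{s}
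=\int y^2g(y)\,\frac{2\pi}{s|y|}\sum_{k>0\text{ odd}}(1-k^{-2})\,\chi\Bigl(\frac{k\pi/|y|-W}{s}\Bigr)\dd y .
\]
If $|y|>1/s$, the arguments of $\chi$ have spacing $2\pi/(s|y|)<8$, and the one with $k=1$ is negative. The factor multiplying $y^2g(y)$ is then at least $c$. Since $|Y+Z|\geq|Y|$ with conditional probability at least $1/2$, the integral is at least $c\tau(s)$. Now insert \eqref{eq:ode}, integrate $\Psi''$ by parts twice, and use $|\Psi|\leq2\mu$ on $[W,\infty)$. The result is
\begin{equation}\label{eq:tau}
\tau(s)\leq C\Bigl(\frac{s}{W^3}+\frac{\mu}{s^2}+\frac{\lambda\mu}{m^2}\Bigr),\qquad s\geq m,
\end{equation}
where the range $s>W/4$ follows from $\tau\leq\sigma^2$.

Lemma~\ref{lem:local} applies to every interval of length $m$ in $[W,\infty)$. Together with \eqref{eq:tails} and \eqref{eq:tau}, it gives for every $\kappa\geq1$
\[
\mu\leq C\bigl(m^2H(\kappa m)+W^{-3}\bigr)\leq C\bigl(\kappa\lambda^3+(\kappa^{-2}+\lambda)\mu\bigr),
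\]
with $C$ independent of $\kappa$. A large fixed $\kappa$ yields $\mu\leq C\lambda^3$. Then \eqref{eq:tau} and monotonicity give (a), and $H(r)\leq CrW^{-3}$ for $r\geq m$. Applying Lemma~\ref{lem:local} to the same intervals and to $[W-r,W+r]$, $m\leq r\leq W$, gives (b).

\emph{The cubic lower bound.} Since $R\geq0$ and $x^{-2}$ is convex, \eqref{eq:ode} now implies
\begin{equation}\label{eq:convex}
\Psi''(x)+\frac{\pi^2}{x^2}\Psi(x)\geq W^{-3}\bigl(\pi^2(W-x)-C\lambda m\bigr),\qquad x\geq W/2 .
\end{equation}
By the mean value theorem, some $x_0\in[W,W+m]$ has $|\Psi(x_0)|+m|\Psi'(x_0)|\leq C\lambda^3$. Put $\nu=\sqrt{\pi^2-1/4}$. For $x=W-r$ with $m\leq r\leq W/2$, variation of constants gives
\[
\Psi(x)=\int_x^{x_0}\frac{\sqrt{x\xi}}{\nu}\sin\Bigl(\nu\log\frac\xi x\Bigr)\Bigl(\Psi''(\xi)+\frac{\pi^2}{\xi^2}\Psi(\xi)\Bigr)\dd\xi+O\Bigl(\frac{\lambda^3r}{m}\Bigr).
\]
Because $\nu\log2<\pi$, the kernel lies between $c(\xi-x)$ and $C(\xi-x)$. Thus $\Psi(W-r)\geq W^{-3}(cr^3-Cmr^2)$. We have $\re\varphi=\Psi+O(\mu)$ here, and $\varphi$ equals $\psi$ times a factor in $(0,1]$. This proves (c) for $Am\leq r\leq W/2$, with a large constant $A$. For $0\leq x\leq W/2$, combine \eqref{eq:cos} with $\re\psi(x)\geq\re\psi(W/2)-\sigma(W/2-x)$ to obtain $\re\psi(x)\geq c$.

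\emph{The winding near the edge.} On $I=[W-Am,W]$ we have $\Psi=O(\lambda^3)$ by (b), so \eqref{eq:convex} becomes
\begin{equation}\label{eq:strict}
\Psi''(W-r)\geq W^{-3}\bigl(\pi^2r-o(m)\bigr),\qquad 0\leq r\leq Am .
\end{equation}
Suppose that $x\in I$ and that $kx\notin S$ for all $k\geq1$. Then \eqref{eq:offS} and (b) give $|\Psi(x)|\leq CLm^2W^{-3}=o(\lambda^3)$. If $\Psi''\geq a>0$ on an interval, the subset where $|\Psi|\leq\eta$ has measure at most $C\sqrt{\eta/a}$, as one sees from a second divided difference. Apply this on $\delta m\leq r\leq Am$ and let $\delta\downarrow0$. The points $x$ in question form a set of measure $o(m)$. Lemma~\ref{lem:cover} then gives
\[
|I\setminus S|\leq\tfrac56|S\cap(3W/2,\infty)|+o(m).
\]
On $[0,W-Am]$ we have $\re\psi>W^{-3}$, so the argument of $\psi$ changes by at most $\pi/2$ across this interval. The integral in (d) is therefore at least
\[
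W-Am-\frac\pi2+\Bigl(1-\frac1L\Bigr)\bigl(|I\cap S|+|S\cap(3W/2,\infty)|\bigr)\geq W+\tfrac16|S\cap(3W/2,\infty)|-o(m).
\]
This is (d). Adding the contribution of $S\cap(W,3W/2)$ and using \eqref{eq:winding}, we get
\[
\tfrac16|S\cap(W,\infty)|\leq\pi N-W+o(m)\leq\ell+o(m).
\]
Hence $m\leq14\ell$. Finally, by \eqref{eq:strict}, a second difference on $[W-\delta\ell,W-\delta\ell/2]$ shows that $|\Psi|\geq c(\delta\ell)^3W^{-3}$ somewhere in that interval. Since $|\Psi(x)|\leq2\sup_{\xi\geq x}|\psi(\xi)|$, (e) follows.
\end{proof}

\section{Feedback construction}\label{sec:construction}

In this section $W$ is a large free parameter and $L=\log W$.

\begin{proposition}\label{prop:construction}
There is an ME law of order at most $W/\pi+3L^2/\pi^2+O(L^{9/5})$ whose SCV is at most $\pi^2W^{-2}+o(W^{-3})$.
\end{proposition}

We start from a transform of the form $\e^{-\ii z}\psi_0(z)/(1-\e^{-\ii z}Q(z))$. It describes a peak at time one followed by echoes, each filtered once more by $Q$. If $\psi_0/Q$ extends to the upper half-plane with few poles and is small outside the band $[-W,W]$, the inverse transform is close to a short exponential sum. A rational factor in $Q$ will make the first echo nonnegative.

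Put
\[
\Delta=L^{8/5},\qquad d=L^{9/5},\qquad K=\exp(L^{3/10}),\qquad \rho=\rho(x)=d+\bigl||x|-W\bigr|,
\]
where $z=x+\ii y$. Write $p\lessapprox q$ for $p\leq K^{o(1)}q$. This notation absorbs all powers of $L$. Let $\mathcal R$ be the rectangle $|x|\leq W+4d$, $1\leq y\leq20L$.

\subsection{The peak and the filter}

Bohman's density $4\pi\cos^2(t/2)/(\pi^2-t^2)^2$ has variance $\pi^2$. Its characteristic function is
\[
\mathcal B(\xi)=\bigl((1-|\xi|)\cos\pi\xi+\pi^{-1}\sin\pi|\xi|\bigr)\mathbf 1_{\{|\xi|\leq1\}},
\]
the convolution square of $\sqrt2\cos(\pi\xi)\mathbf 1_{\{|\xi|\leq1/2\}}$. It is comparable to $(1-|\xi|)_+^3$, and $|\mathcal B'(\xi)|\leq C(1-|\xi|)_+^2$. Let $\gamma$ be the centered Gaussian density with variance $\Delta^2$, and define
\[
f_0(t)=\frac{4\pi W\cos^2(Wt/2)}{(\pi^2-W^2t^2)^2}\,\e^{-\Delta^2t^2/2},\qquad
\psi_0(z)=\int\e^{-\ii zt}f_0(t)\dd t=\int\mathcal B(\xi/W)\gamma(z-\xi)\dd\xi .
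\]
Then
\begin{equation}\label{eq:f0}
\int t^2f_0(t)\dd t\leq\frac{\pi^2}{W^2},\qquad \int_{-1}^\infty f_0(t)\dd t=1-O\Bigl(\frac{\Delta^2}{W^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:peak}
For $0\leq y\leq20L$, the quantity $|\psi_0|+\rho|\psi_0'|$ is at most $C\rho^3W^{-3}$. If also $|x|\geq W+d$, it is at most $W^{-3}(K\rho)^{-100}$. Uniformly on $\mathcal R$, we have $|\psi_0|\geq W^{-4}$, $\arg\psi_0=o(1)$, and $\psi_0'/\psi_0=o(1)$.
\end{lemma}

\begin{proof}
We have $\gamma(z-\xi)=\gamma(x-\xi)\exp\bigl(y^2/(2\Delta^2)-\ii y(x-\xi)/\Delta^2\bigr)$, so $|\gamma(z-\xi)|\leq2\gamma(x-\xi)$. The bounds on $\mathcal B$ and $\mathcal B'$ give the first estimate. When $|x|=W+s$ with $s\geq d$, they give it with the extra factor $\e^{-s^2/(2\Delta^2)}$. This proves the second estimate, since $d^2/\Delta^2=L^{2/5}$.

For $|x|\leq W+4d$ we have $\psi_0(x)\geq W^{-3}\exp(-CL^{2/5})$. The range $|x-\xi|>4\Delta\sqrt L$ contributes $O(W^{-7})$ to $\psi_0(z)$ and $\psi_0'(z)$. On the remaining range, $\gamma(z-\xi)=(1+O(L^{-1/10}))\gamma(x-\xi)$ and $\gamma'(z-\xi)=o(\gamma(x-\xi))$. Thus $\psi_0(z)=(1+o(1))\psi_0(x)$ and $\psi_0'(z)=o(\psi_0(x))$.
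\end{proof}

Choose a smooth even cutoff $0\leq\chi\leq1$ that equals one for $|x|\leq W+d$, vanishes for $|x|\geq W+2d$, and has $\chi^{(k)}=O(d^{-k})$. Set
\[
u(x)=6\chi(x)\log\Bigl(K\sqrt{d^2+(W-x^2/W)^2}\Bigr),\qquad
\Xi(z)=\frac1{\pi\ii}\int\frac{u(\xi)}{\xi-z}\dd\xi,\qquad y>0.
\]
Then $\re\Xi\geq0$ is the Poisson integral of $u$. The function $\e^{u}$ is comparable to $(K\rho)^6$ for $|x|\leq W+d$, and $|u^{(k)}|\leq CL\rho^{-k}$ for $k\leq2$.

\begin{lemma}\label{lem:outer}
For $y>0$ we have $|\Xi'(z)|\leq CL/\rho(x)$ and $|\im\Xi(z)|\leq3L^2/\pi+O(d)$. In particular, $\re\Xi(x+\ii)=u(x)+o(1)$.
\end{lemma}

\begin{proof}
Write $\pi\ii\,\Xi'(z)=\int(u(x+s)-u(x))(s-\ii y)^{-2}\dd s$. The range $|s|>\rho/2$ contributes $O(L/\rho)$. So does the range $|s|\leq\rho/2$, by Taylor's theorem and the uniform boundedness of $\int_{-a}^as(s-\ii y)^{-2}\dd s$. Next,
\[
|\im\Xi(z)|\leq\frac1\pi\int_0^\infty|u(x-s)-u(x+s)|\frac{\dd s}{s}.
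\]
The ranges $s\leq1$ and $s\geq W$ contribute $O(L)$. Since $u(x)=6\log(1+(W-|x|)_+)+O(\log K)$, the difference in the integrand is at most $6\log(1+2s)+O(\log K)$. Integration over $[1,W]$ gives $3L^2/\pi+O(L\log K)$.
\end{proof}

With $s$ running over the $O(L)$ powers of two in $[L^3,W/K]$, put
\[
f_M(t)=\frac{K^2}{2}\sum_ss\,\e^{-s|t|},\qquad M(z)=K^2\sum_s\frac{s^2}{s^2+z^2},
\]
so that $M$ is the Fourier transform of $f_M$. For $0\leq y\leq20L$, every term of $M$ has argument $O(L^{-2})$. Hence, in that strip, $\arg(1+M)=o(1)$, $|1+M|\geq1$, and
\begin{equation}\label{eq:M}
|M|\lessapprox\min\Bigl(K^2,\frac{W^2}{x^2}\Bigr),\qquad |M'|\leq\frac{C|M|}{L^3+|x|}.
\end{equation}
Since $M$ is real only when $z^2$ is real, the $O(L)$ zeros of $1+M$ lie on the imaginary axis, and they have modulus greater than $L^3$. Now define
\begin{equation}\label{eq:feedback}
\Omega(z)=\frac{W^{-3}K^{-1}\e^{\Xi(z)}}{(1-\ii z/W)^2(1+M(z))},\qquad Q=\frac{\psi_0}{\Omega},\qquad
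\mathcal F=\frac{\e^{-\ii z}\psi_0}{1-\e^{-\ii z}Q}.
\end{equation}
The preceding estimates give $|Q|\lessapprox(K\rho)^{-3}$ on the line $y=1$. We may therefore set
\[
g(t)=\frac1{2\pi}\int_{\R+\ii}\mathcal F(z)\e^{\ii zt}\dd z .
\]
All functions in \eqref{eq:feedback} take conjugate values at $z$ and $-\bar z$, so $g$ is real.

\subsection{Positivity and order}

\begin{lemma}\label{lem:echo}
There are a number $0<e_0\leq CW^{-3}K^{-5}$ and a function $0\leq\theta\leq2$ such that
\[
g(t)=f_0(t-1)+\theta(t)e_0f_M(t-2)+O(W^{-3}K^{-1}\e^{-t}),\qquad t\geq0 .
\]
\end{lemma}

\begin{proof}
All integrals in this proof are along $y=1$. There $\mathcal F=\e^{-\ii z}\psi_0+\e^{-2\ii z}\psi_0Q+O(|\psi_0Q^2|)$, and $\int|\psi_0Q^2|\lessapprox W^{-3}K^{-6}$. It remains to study the inverse transform $f_1$ of $\psi_0Q$.

Write $\psi_0Q=E(1+M)$, where $E=W^3K\psi_0^2\e^{-\Xi}(1-\ii z/W)^2$. The number $e_0=E(\ii)$ is positive and comparable to $W^{-3}K^{-5}$. By Lemmas~\ref{lem:peak} and~\ref{lem:outer}, $|E|\leq Ce_0$ and $|E'|\leq Ce_0L/\rho$, and both are at most $e_0\rho^{-10}$ for $|x|\geq W+d$. In particular, $|E-e_0|\lessapprox e_0\min(1,|x|/W)$. Combining these bounds with \eqref{eq:M}, we find that
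\[
E_1=\psi_0Q-e_0M=E+(E-e_0)M
\]
satisfies $\int|E_1|\lessapprox e_0W$ and $\int|E_1'|\lessapprox e_0K$. Estimating the inverse transform of $E_1$ directly, and also after one integration by parts, gives
\[
|f_1(t)-e_0f_M(t)|\lessapprox e_0\e^{-t}\min(W,K/|t|).
\]
For $|t|\leq L^{-3}$, a single term of $f_M$ shows that $f_M(t)\geq cK\min(W,K/|t|)$. The error is then at most $e_0f_M(t)$. For $|t|>L^{-3}$, it is $O(W^{-3}K^{-1}\e^{-t})$.
\end{proof}

\begin{lemma}\label{lem:residues}
There is a real-valued sum $h$ of at most $W/\pi+3L^2/\pi^2+O(d)$ decaying complex exponentials such that
\[
|g(t)-h(t)|\lessapprox W^{-3}K^{-1}\e^{-t}\bigl(1+\min(W,1/t)\bigr),\qquad t>0 .
\]
\end{lemma}

\begin{proof}
On $\mathcal R$, the function $Q$ is analytic and has no zeros, and $Q'/Q=o(1)$. Put $\Theta(z)=z+\ii\log Q(z)$, with the logarithm real on the imaginary axis. Then $\Theta'=1+o(1)$, so $\Theta$ is injective on the convex set $\mathcal R$. The poles of $\mathcal F$ in $\mathcal R$ are the points where $\Theta\in2\pi\Z$, and they are simple. By Lemmas~\ref{lem:peak} and~\ref{lem:outer}, $|\re\Theta|\leq W+3L^2/\pi+O(d)$. Hence there are at most $W/\pi+3L^2/\pi^2+O(d)$ such poles.

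Choose $x_0\in[W+3d,W+4d]$ with $\re\Theta(x_0+\ii)\in\pi+2\pi\Z$. Let $\Gamma$ be the polygonal path through $-x_0+\ii$, $-x_0+20L\ii$, $x_0+20L\ii$, and $x_0+\ii$. We estimate
\[
\mathcal F+\Omega=\frac{\Omega}{1-\e^{-\ii z}Q}
\]
on $\Gamma$. The vertical sides are at distance at least $d$ from the support of $u$. On them $\re\Xi\leq CL^2/d=o(\log K)$, and $\im\Xi$ varies by at most $CL^3/d^2=o(1)$. The arguments of the other factors of $Q$ also vary by $o(1)$. Thus $\re(\e^{-\ii z}Q)<0$ there, and $|\mathcal F+\Omega|\leq|\Omega|\lessapprox W^{-3}K^{-1}$. On the top side, $|\Omega|\leq W^4$ and $|\e^{-\ii z}Q|\geq W^{12}$, so $|\mathcal F+\Omega|\leq2W^{-8}$. On the part of $\R+\ii$ with $|x|\geq x_0$, the integral of $|\mathcal F|$ is $O(W^{-3}K^{-1})$ by Lemma~\ref{lem:peak}. The residue theorem gives
\[
\Bigl|g(t)-h_1(t)+\frac1{2\pi}\int_\Gamma\Omega(z)\e^{\ii zt}\dd z\Bigr|\lessapprox W^{-3}K^{-1}\e^{-t},
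\]
where $h_1$ has one exponential term for each pole of $\mathcal F$ between $\R+\ii$ and $\Gamma$.

Extend $\Gamma$ by the two rays $\pm(x_0+s)+\ii(1+s/L)$, $s\geq0$. Since $\Omega=O(|z|^{-2})$ at infinity, the integral of $\Omega\e^{\ii zt}$ along the extended path is a sum of $O(L)$ exponentials, which come from the simple zeros of $1+M$. On the rays, $y\leq(|x|-W-2d)/L$, so $\re\Xi\leq C$. Also $\re z^2>0$ there, so $|1+M|\geq1$. The rays therefore contribute at most $CW^{-3}K^{-1}\e^{-t}\min(W,L/t)$. Both residue sums are real by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Put $h_0(t)=W^{-3}K^{-1/2}\sum_{1\leq2^j\leq W}2^j\e^{-2^jt}$. This sum has $O(L)$ terms and is at least $cW^{-3}K^{-1/2}\e^{-t}(1+\min(W,1/t))$. It dominates the errors in Lemmas~\ref{lem:echo} and~\ref{lem:residues}. The exponential sum $f=h+h_0$ therefore satisfies
\[
0\leq f_0(t-1)\leq f(t)\leq f_0(t-1)+2e_0f_M(t-2)+2h_0(t),\qquad t>0 .
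\]
After normalization, it is an ME density of the required order. By \eqref{eq:f0}, the mass of $f$ is at least $1-O(\Delta^2W^{-2})$, and $\int_0^\infty(t-1)^2f(t)\dd t\leq\pi^2W^{-2}+o(W^{-3})$. For any positive variable $X$ with SCV $v$, we have $v/(1+v)=\min_a\E[(aX-1)^2]\leq\E[(X-1)^2]$. This completes the proof.
\end{proof}

\section{Counting the poles}\label{sec:poles}

We return to a sequence satisfying \eqref{eq:near}. Spread the poles over the real line by setting
\[
D(x)=\sum_j\frac{2b_j}{|x-z_j|^2},\qquad\text{so that}\qquad\int_\R D(x)\dd x\leq2\pi N .
\]
The winding of $F$ accounts for a mass $2W$. We find two further contributions of $3L^2/\pi$ each. One is needed to make $|\psi|$ fall at the edge. The other is the mass that leaks out of the band because the poles lie far from the real line.

\subsection{Modulus and argument}

Define the operator
\[
\Lambda v(x)=\frac1\pi\int_0^\infty\frac{2v(x)-v(x+s)-v(x-s)}{s^2}\dd s .
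\]

\begin{lemma}\label{lem:pointwise}
For $w\in\mathbb C$ and real $x$ with $F(x)\neq w$,
\[
D(x)\geq\Bigl|\im\frac{F'(x)}{F(x)-w}\Bigr|+\Lambda\log|F-w|\,(x).
\]
If $w\neq0$ and $F-w$ has no real zeros, then $\int_\R\Lambda\log|F-w|\dd x=0$.
\end{lemma}

\begin{proof}
For $\zeta=a+\ii b\neq x$ we have $\im(x-\zeta)^{-1}=b/|x-\zeta|^2$. The integral $\int_0^\infty\log|1-s^2/v^2|\,s^{-2}\dd s=\pi|\im(1/v)|$ gives $\Lambda\log|\cdot-\zeta|\,(x)=-|b|/|x-\zeta|^2$. Factor $F-w$ and use the triangle inequality. Each pole contributes at most $2b_j/|x-z_j|^2$ to the right-hand side, and each zero contributes at most zero. For $w\neq0$ there are as many zeros as poles, which gives the last assertion.
\end{proof}

Suppose that $r\geq\ell$, $|x|\geq W-r$, and $|\psi(x)|\geq\kappa r^3W^{-3}$ for a fixed $\kappa>0$. Proposition~\ref{prop:edge}(b) gives $|\psi'(x)/\psi(x)|\leq C_\kappa/r$ and
\begin{equation}\label{eq:product}
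|\psi(x+s)\psi(x-s)|\leq|\psi(x)|^2\bigl(1+C_\kappa s^2/r^2\bigr)^3,\qquad s>0 .
\end{equation}
For $s\leq r$ this uses Taylor's formula, in which the linear terms cancel. Lemma~\ref{lem:pointwise} with $w=0$ then yields
\begin{equation}\label{eq:Dlower}
D(x)\geq1-\frac{C_\kappa}{r}+\Lambda\log|\psi|\,(x)\geq1-\frac{C'_\kappa}{r}.
\end{equation}

For the rest of this section, take $\ell=\log^2N$. By Proposition~\ref{prop:edge}(c), \eqref{eq:Dlower} holds with $r=W-|x|$ whenever $r\geq A\ell$. Since $\int D\leq2W+2\ell$, it follows that
\begin{equation}\label{eq:L1}
\int_\R\bigl|D-\mathbf 1_{[-W,W]}\bigr|\dd x=O(L^2).
\end{equation}
Fix a smooth even function $0\leq\phi\leq1$ with $|\phi''|\leq C$ that vanishes outside $W\leq|x|\leq3W/2$ and equals one for $W+1\leq|x|\leq3W/2-1$. Denote its Poisson extension also by $\phi$. Then $2\pi\sum_j\phi(z_j)=\int\phi D=O(L^2)$.

\begin{lemma}\label{lem:inside}
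We have $\int(1-\phi)D\dd x\geq2W+(3/\pi-o(1))L^2$.
\end{lemma}

\begin{proof}
For all but finitely many $w$ on the circle $|w|=W^{-3}$, the function $F-w$ has no real zeros. Multiply the inequality of Lemma~\ref{lem:pointwise} by $1-\phi$, integrate, and use the symmetry of $\Lambda$. This gives
\[
\int(1-\phi)D\geq\int(1-\phi)\Bigl|\im\frac{F'}{F-w}\Bigr|-\int\log|1-F/w|\;\Lambda\phi .
\]
The average of $F'/(F-w)$ over the circle is $(F'/F)\mathbf 1_{\{|F|>W^{-3}\}}$, and that of $\log|1-F/w|$ is $v=\log^+(W^3|\psi|)$. By Proposition~\ref{prop:edge}(d),
\[
\int(1-\phi)D\geq2W-o(L^2)+\int v\,(-\Lambda\phi).
\]
From the definition of $\Lambda$, we have $\int|\Lambda\phi|=O(L)$ and $-\Lambda\phi\geq0$ on $[-W,W]$. Moreover, $-\Lambda\phi(x)\geq(1-o(1))/(\pi r)$ when $r=W-|x|\in[A\ell,W/L]$. On this range $v\geq3\log r-C$ by Proposition~\ref{prop:edge}(c), while $v\leq C\log L$ for $|x|\geq W$ by (b). The last integral is therefore at least
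\[
(2-o(1))\int_{A\ell}^{W/L}\frac{3\log r-C}{\pi r}\dd r-O(L\log L)=\Bigl(\frac3\pi-o(1)\Bigr)L^2 .\qedhere
\]
\end{proof}

\subsection{Damping rates}

Let $B(z)=\prod_j(z-z_j)/(z-\bar z_j)$, and consider the curve $z(r)=W-r+3\ii\log r$ for $L^5\leq r\leq W/L$.

\begin{lemma}\label{lem:blaschke}
On this curve, $-\log|B(z(r))|\geq3\log r-C\log L$.
\end{lemma}

\begin{proof}
The function $G=BF$ is bounded and analytic in the upper half-plane, with $|G|=|\psi|$ on $\R$. Put $\psi_1(z)=\E[\e^{-\ii zY};\,Y\leq1/L]$. Then $\e^{\ii z/L}(\e^{\ii z}G-B\psi_1)$ is also bounded and analytic there. On $\R$ its modulus is at most $\Prob(Y>1/L)\leq L^2\tau(L)\leq CL^4W^{-3}$, so the same bound holds throughout the half-plane.

Write $z=z(r)=x+\ii y$, where $y\leq3L$. Proposition~\ref{prop:edge}(b) gives $|\psi(\xi)|\leq C(r+|\xi-x|)^3W^{-3}$. Since $\log|G|$ is at most the Poisson integral of its boundary values, $|G(z)|\leq Cr^3W^{-3}$. As $\e^{-y}=r^{-3}$, we conclude that
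\[
|B(z)\psi_1(z)|\leq CL^4W^{-3}.
\]
To bound $\psi_1(z)$ from below, use
\[
\e^{yY}\mathbf 1_{\{Y\leq1/L\}}=1+yY+\tfrac12y^2Y^2+O\bigl(L^2\min(Y^2,L|Y|^3)\bigr).
\]
By Proposition~\ref{prop:edge}(a) and $\tau\leq\sigma^2$, we have $\E\min(Y^2,L|Y|^3)=L\int_L^\infty\tau(s)s^{-2}\dd s\leq CL^2W^{-3}$. Part (b) then gives $|\psi_1(z)-\psi(x)|\leq C(Lr^2+L^2r+L^4)W^{-3}$. Hence $|\psi_1(z)|\geq cr^3W^{-3}$ by (c).
\end{proof}

Put $\varrho_j=W-|a_j|$, and let $\mathcal J$ be the set of indices with $L^5/2\leq\varrho_j\leq2W/L$ and $b_j\leq2\varrho_j/L$.

\begin{lemma}\label{lem:leak}
We have
\[
\int\phi D\dd x\geq(2-o(1))\sum_{j\in\mathcal J}\frac{b_j}{\varrho_j},\qquad
\sum_{j\in\mathcal J}\frac{\min(b_j,3\log\varrho_j)}{\varrho_j}\geq\Bigl(\frac3{2\pi}-o(1)\Bigr)L^2 .
\]
\end{lemma}

\begin{proof}
For the first inequality, integrate $2b_j/(s^2+b_j^2)$ over $\varrho_j+1\leq s\leq\varrho_j+W/2-1$. For the second, write $-\log|B(z)|=\sum_j\mathsf g(z,z_j)$, where
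\[
\mathsf g(z,\zeta)=\frac12\log\Bigl(1+\frac{4\im z\im\zeta}{|z-\zeta|^2}\Bigr),\qquad
\int_\R\mathsf g(x+\ii y,\zeta)\dd x=2\pi\min(y,\im\zeta).
\]
Lemma~\ref{lem:blaschke} gives
\begin{equation}\label{eq:green}
\sum_j\int_{L^5}^{W/L}\mathsf g(z(r),z_j)\frac{\dd r}{r}\geq\Bigl(\frac32-o(1)\Bigr)L^2 .
\end{equation}
Where $|z(r)-z_j|>r/L$, we have $|z_j-W|+L^5\leq4L|z(r)-z_j|$. This part of the $j$th integral is therefore at most $CL^4b_j/(|z_j-W|+L^5)^2$. Because $\phi=1$ on $[W+1,W+L^5]$, that bound is at most $C\phi(z_j)/L$. These parts sum to $O(L)$.

Where $|z(r)-z_j|\leq r/L$, we have $j\in\mathcal J$, $a_j>0$, and $r=(1+o(1))\varrho_j$. The curve has slope $o(1)$, so replacing $z(r)$ by $W-r+3\ii\log\varrho_j$ changes both $\im z$ and $|z-z_j|$ by a factor $1+o(1)$. This part of the integral is thus at most $(2\pi+o(1))\min(b_j,3\log\varrho_j)/\varrho_j$. Insert this in \eqref{eq:green} and add the equal contribution of the poles with $a_j<0$.
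\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Fix $N$ and take a minimizing sequence. Its second moments are bounded, so a subsequence converges weakly to a law with mean one and variance at most $\vN$. Write the Laplace transforms as ratios of polynomials of degree at most $N$, with joint coefficient vector of norm one, and pass to a further subsequence. The limit transform is again such a ratio. Thus the limit is an ME law of order at most $N$, possibly mixed with an atom at zero. As noted in \cite{bpreal}, removing an atom of mass $p$ multiplies $1+\SCV$ by $1-p$. Hence there is no atom, and the infimum is attained.

Taking $W=\pi N-(3/\pi)\log^2N-C\log^{9/5}N$ in Proposition~\ref{prop:construction} proves the upper bound in \eqref{eq:full}. Since $3/\pi<1$, minimizers then satisfy \eqref{eq:near} with $\ell=\log^2N$. Lemmas~\ref{lem:inside} and~\ref{lem:leak} give
\[
2\pi N\geq\int(1-\phi)D+\int\phi D\geq2W+\Bigl(\frac6\pi-o(1)\Bigr)L^2 .
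\]
By \eqref{eq:W-form}, this is the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Now $\pi N-W=(3/\pi+o(1))L^2$. Lemma~\ref{lem:inside} gives $\int\phi D\leq(3/\pi+o(1))L^2$, so by Lemma~\ref{lem:leak},
\begin{equation}\label{eq:b-upper}
\sum_{j\in\mathcal J}\frac{b_j}{\varrho_j}\leq\Bigl(\frac3{2\pi}+o(1)\Bigr)L^2 .
\end{equation}
Consider the measures
\[
\nu_N=\frac{\pi}{L^2}\sum_{j\in\mathcal J}\frac{\log\varrho_j}{\varrho_j}\,\delta_{(\log\varrho_j)/L}
\]
on $[0,1]$. For $j\in\mathcal J$, the $j$th term of $D$ has mass $2\pi-o(1)$ within distance $\varrho_j/\sqrt L$ of $a_j$. Integrate $D(x)$ against $(\log r)/r$, where $r=W-|x|\geq L^5/4$ ranges over $[W^{\theta_1}/2,2W^{\theta_2}]$. By \eqref{eq:L1}, this gives
\[
\nu_N([\theta_1,\theta_2])\leq\tfrac12(\theta_2^2-\theta_1^2)+o(1).
\]
The total mass is at least $1/2-o(1)$ by Lemma~\ref{lem:leak}. Hence $\nu_N$ converges weakly to $\theta\dd\theta$. Since $|b-b'|=b+b'-2\min(b,b')$, the total mass of $\nu_N$, \eqref{eq:b-upper}, and Lemma~\ref{lem:leak} also give
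\[
\sum_{j\in\mathcal J}\frac{|b_j-3\log\varrho_j|}{\varrho_j}=o(L^2).
\]
Integrating $1/\theta$ against $\nu_N$ over $[\alpha,\beta]$, and applying Markov's inequality to the last display, proves both assertions for indices in $\mathcal J$. Here we use $r_j=\varrho_j+O(L^2)$.

An index $j\in J\setminus\mathcal J$ has $b_j>2\varrho_j/L$, so it contributes at least $c/L$ to $\int_{|x|>W}D=O(L^2)$. There are $O(L^3)$ such indices, and they contribute $o(1)$ to either sum.
\end{proof}

\section{Harmonic optimization}\label{sec:harmonic}

Let $X$ have density $\e^{-bt}P(t)$, where $P$ has period $T$, and put $q=\e^{-bT}$. A shift by $T$ multiplies the density by $q$. As observed in \cite{bpfree,bpharmonic}, $X$ is therefore the sum of a variable $X_0$ on $[0,T)$, with density proportional to $\e^{-bt}P(t)$, and $T$ times an independent geometric variable. In particular,
\begin{equation}\label{eq:periods}
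\E[X]=\E[X_0]+\frac{Tq}{1-q},\qquad \Var(X)=\Var(X_0)+\frac{T^2q}{(1-q)^2}.
\end{equation}
In this section constants may depend on a fixed $\delta\in(0,1/4)$, and we write $L=\log N$.

\begin{lemma}\label{lem:harmonic-upper}
Let $\varepsilon=\pi^{-1}\sqrt{7L/(2N)}$. Then $N^2\vH\leq1+(4+o(1))\varepsilon$.
\end{lemma}

\begin{proof}
We take $T=1$ and $b=\frac52L$, and place the peak at $1-\varepsilon$. Put $h_*=\frac72L=\pi^2N\varepsilon^2$. Choose a smooth $1$-periodic function $0\leq h\leq h_*$ with $h^{(k)}=O(L\varepsilon^{-k})$ for each $k$, such that $h=0$ on $[-1/(2L),(1-\delta)\varepsilon]$ and $h=h_*$ on $[\varepsilon,1-1/L]$.

Let $\tilde h$ be the conjugate function of $h$. Then $R=\exp(-(h+\ii\tilde h)/2)$ has only nonnegative Fourier frequencies, and $R^{(k)}=O(N^{3k/5})$ for each $k$. Its Fourier partial sum $R_n$ of degree $n=(N-1)/2$ therefore differs from $R$ by $O(N^{-100})$ in $C^2$. For $|y|\leq\varepsilon/2$ we have $(\arg R)'(y)=\frac1{2\pi}\int_\R h(s)(s-y)^{-2}\dd s$. On that interval the phase $\Phi(y)=\pi(n+2)y-\arg R_n(y)$ thus satisfies
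\[
\Phi'(0)\sim\frac{\pi N}{2},\qquad \Phi'(0)\geq\frac{\pi N}{2}\Bigl(1-\frac{\varepsilon}{1-\delta}\Bigr)-O(L^2),\qquad \Phi''=O(N).
\]
Choose $\xi\sim1/N$ with $\Phi(\xi)-\Phi(-\xi)=\pi$. Then
\begin{equation}\label{eq:xi}
N\xi\leq1+\frac{\varepsilon}{1-\delta}+o(\varepsilon).
\end{equation}
After multiplying $R_n$ by a constant of modulus one, we may assume that $\Phi(\pm\xi)=\pm\pi/2$. Delete the two zeros $\pm\xi$ by setting
\[
p(y)=\frac{\pi^2\re\bigl(\e^{-\ii\pi(n+2)y}R_n(y)\bigr)}{\sin\pi(\xi-y)\,\sin\pi(\xi+y)} .
\]
The numerator is $\e^{-\ii\pi(n+2)y}$ times a polynomial of degree at most $n+2$ in $\e^{2\pi\ii y}$. Hence $p^2$ is a nonnegative trigonometric polynomial of period one and degree at most $n$. Let $X$ have density proportional to $\e^{-bt}p(t-1+\varepsilon)^2$. Then $X_0-1+\varepsilon$ has density proportional to $\e^{-by}p(y)^2$ on $[\varepsilon-1,\varepsilon)$.

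We compare $p$ with $p_0(y)=\cos(\pi y/(2\xi))/(\xi^2-y^2)$. The square of $p_0$ is a multiple of a rescaled Bohman density, so $\int y^2p_0^2=\xi^2\int p_0^2$. Also $\int p_0^2$ is comparable to $N^3$, and $|p_0|\leq C\min(N^2,y^{-2})$. On $I=[-1/L,\varepsilon]$,
\[
|p-p_0|\leq C\min(N,y^{-2}),\qquad \e^{-by}=1+O(L|y|).
\]
For $|y|\geq N^{-1/2}$ the first bound follows from $|R_n|\leq2$. For $|y|\leq N^{-1/2}$ it follows from $|R_n|=1+O(N^{-100})$ and the interpolation estimate $|\Phi(y)-\pi y/(2\xi)|\leq CN|\xi^2-y^2|$. Consequently,
\[
\int_I\e^{-by}p^2=\bigl(1+O(L/N)\bigr)\int_\R p_0^2,\qquad
\int_Iy^2\e^{-by}p^2\leq\int_\R y^2p_0^2+O(\sqrt N).
\]
On $[\varepsilon-1,-1/L]$ we have $h=h_*$, so the integral of $\e^{-by}p^2$ over this interval is at most $C\e^{b-h_*}\varepsilon^{-3}=O(\sqrt N)$. It follows that $\E[(X_0-1+\varepsilon)^2]\leq\xi^2(1+O(N^{-1/2}))$.

Since $q=N^{-5/2}$, \eqref{eq:periods} gives $\Var(X)\leq\xi^2(1+o(\varepsilon))$ and $\E[X]\geq1-\varepsilon-O(1/N)$. By \eqref{eq:xi}, $N^2\vH\leq1+2\varepsilon+2\varepsilon/(1-\delta)+o(\varepsilon)$. Let $\delta\downarrow0$.
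\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Lemma~\ref{lem:harmonic-upper} is the upper bound in \eqref{eq:harmonic}. For the lower bound, let $X$ be harmonic of degree at most $n$, with mean one and variance at most $\vH+N^{-4}$. By the upper bound, \eqref{eq:near} holds with $\ell=4\sqrt{NL}$.

From \eqref{eq:periods} we get $1\leq T/(1-q)$, and hence $T\geq1-q$ and $q\leq\sigma^2$. Proposition~\ref{prop:edge}(a) improves the last bound, since
\[
q/2\leq q\,\Prob(X>3/4)=\Prob(X>T+3/4)\leq4\tau(2)\leq C\ell W^{-3}.
\]
Thus
\begin{equation}\label{eq:b-lower}
bT\geq\bigl(\tfrac52-o(1)\bigr)L .
\end{equation}

By Proposition~\ref{prop:edge}(e), there is a point $x\geq W-\delta\ell$ with $|\psi(x)|\geq c\,\ell^3W^{-3}$. The poles of $F$ are simple and lie among the points $2\pi k/T+\ii b$, $|k|\leq n$. By \eqref{eq:Dlower},
\begin{equation}\label{eq:Dharm}
1-\frac C\ell\leq D(x)\leq\sum_{|k|\leq n}\frac{2b}{(x-2\pi k/T)^2+b^2}.
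\end{equation}
Let $d=\pi(N+1)/T-x$ be the signed distance from $x$ to the first missing frequency. If $T\geq3/2$, each term of the sum is at most $1/(x-2\pi n/T)$, and the sum is at most $3/\pi+o(1)$. If $T<3/2$ and $d\leq0$, comparison with an integral bounds the sum by $T/2$. Both cases contradict \eqref{eq:Dharm}, so $d>0$. It follows that $T=1+O(\ell/N)$ and $d=O(\ell)$.

The sum over all $k\in\Z$ equals $T(1-q^2)/(1-2q\cos xT+q^2)=T+O(q)$. Removing the terms with $k>n$ gives
\begin{equation}\label{eq:Dupper}
D(x)\leq T+O(q)-\frac T\pi\arctan\frac bd .
\end{equation}
With \eqref{eq:Dharm}, this shows that $b/d=O(\ell/N)$. Hence $b=O(L)$, and $d\geq c\ell$ by \eqref{eq:b-lower}.

Next we show that $\psi$ is much smaller beyond the last pole than at $x$:
\begin{equation}\label{eq:beyond}
|\psi(\omega)|\leq CL^2\ell W^{-3}\leq\frac{CL}{N}|\psi(x)|,\qquad \omega\geq x+d+N^{1/4}.
\end{equation}
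Put $w(y)=(1+L^2y^2/2)\e^{-L^2y^2/2}$, so that $|1-w(y)|\leq\min(1,L^4y^4)$. By \eqref{eq:tails} and Proposition~\ref{prop:edge}(a), $\psi(\omega)$ differs from $\E[\e^{-\ii\omega Y}w(Y)]$ by at most $L^2H(L)\leq CL^2\ell W^{-3}$. The density of $Y$ on $[-1,\infty)$ is $\sum_{|k|\leq n}c_k\e^{(2\pi\ii k/T-b)y}$, where $|c_k|\leq\e^{b(T-1)}/T\leq C$. Extending the integral against $\e^{-\ii\omega y}w(y)$ to the whole line changes it by $O(N\e^{-L^2/3})$. Each term is then a Gaussian Fourier integral at a frequency of modulus at least $N^{1/4}$, and is $O(\exp(-N^{1/3}))$. This proves \eqref{eq:beyond}.

In the integral defining $\Lambda\log|\psi|\,(x)$, the bound \eqref{eq:beyond} improves \eqref{eq:product} by a factor $CL/N$ for $s\geq d+N^{1/4}$. Since $d$ is comparable to $\ell$, the first inequality in \eqref{eq:Dlower} gives
\[
D(x)\geq1+\frac{(1-o(1))L}{\pi d}.
\]
Comparing this with \eqref{eq:Dupper} and \eqref{eq:b-lower}, we obtain $T-1\geq(\frac72-o(1))L/(\pi d)$. Finally, $W\leq x+\delta\ell=\pi(N+1)/T-d+\delta\ell$, so
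\[
\pi N-W\geq\Bigl(\frac72-o(1)\Bigr)\frac{NL}{d}+d-\delta\ell\geq\bigl(\sqrt{14}-4\delta-o(1)\bigr)\sqrt{NL}.
\]
Let $\delta\downarrow0$ and use \eqref{eq:W-form}.
\end{proof}

\end{document}
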